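# Return-loss limits for qubit drive lines with uncalibrated reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reflections in a qubit drive line turn each control pulse into a train of echoes. For two 5-ns gates sent through a 276-mm Fabry–Pérot cavity, Simbierowicz *et al.* found numerically that 99.9% (99.99%) fidelity needs a return loss above 9.7 dB (14.7 dB). For the same cavity and two-level qubit, we prove that 6.7 dB (7.9 dB) suffices with stronger pulses and no increase in gate time. The guarantee covers every input state and reflection phase and uses no predistortion. More generally, there is no return-loss threshold. Narrowband pulses fired at random times reach any mean infidelity $\delta$, at any positive return loss and with unknown cable length, using pulse energy $O(\delta^{-1}\log^4\delta^{-1})$. For a fixed waveform this cost is optimal up to the logarithms. For weak echoes of amplitude $r$, the smallest worst-case infidelity over all independently randomized waveforms of energy $E$ and gate period $T$ is $\Theta(r^2/ET)$.

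---

Control pulses reach a solid-state qubit through a chain of cables, connectors and attenuators [1]. Every pair of mismatched elements in this chain forms a cavity. Its echoes disturb both the gate that produced them and later gates. Simbierowicz *et al.* [2] measured the return losses of such elements at 30 mK and used simulations to turn a fidelity target into a return-loss specification. That specification belongs to Gaussian pulses and particular gate sequences. It leaves open how much return loss a gate actually requires.

The established remedy is to measure the distortion with the qubit and predistort the drive [3–5]. For a cavity this is exact once the delay and complex reflection amplitude are known, but each line must be measured and tracked. Other approaches build tolerance into the pulse. Net-zero flux pulses reject slow distortions [6], and hardware models can be included in numerical pulse optimization [7,8]. Song and Deng [9] recently optimized a gate for first-order insensitivity to the memory of a calibrated flux line with a few poles. To our knowledge, no earlier work gives a guarantee at arbitrary fidelity for echoes of unknown delay, or a limit on echo rejection that applies to all pulse shapes.

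In this letter we obtain both. The construction uses three existing ideas: narrowband composite pulses [10–13], universal composite pulses [14], and time hopping from impulse radio [15]. Random gate placement has also been studied as a way to reduce idling errors [16]. Our contribution is the resulting guarantees for reflecting lines, together with lower bounds that match their scaling. We first treat the cavity of Ref. [2], then lines of unknown length, and finally the lower bounds. All results are analytical, and the proofs are in the supplementary material.

A complex drive $y(t)$ acts on the qubit through

$$H(t)/\hbar=\tfrac12\left[\operatorname{Re}y(t)\,\sigma_x+\operatorname{Im}y(t)\,\sigma_y\right]$$

and generates a propagator $U[y]$. A two-element cavity of length $L$ converts the input $u$ into

$$y(t)=\sum_{k\ge0}\varepsilon^k u(t-k\tau),\qquad \tau=\frac{2L}{v_p},\qquad r=|\varepsilon|=10^{-RL/10}.\tag{1}$$

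Here $v_p$ is the phase velocity and $RL$ is the return loss of each element in dB. The gain of the direct path is normalized to one. The controller does not know $\varepsilon$.

Time is divided into slots of length $T$. Slot $j$ contains a waveform $e^{i\varphi_j}p$, and the phases $\varphi_j$ encode the circuit through virtual $Z$ gates [17]. With $Z_\varphi=e^{-i\varphi\sigma_z/2}$ and $G=U[p]$, the intended gate is $Z_{\varphi_j}GZ_{-\varphi_j}$. We call the angle $\theta\in(0,\pi]$ through which $G$ moves the $z$ axis its *tilt*. The pulse energy $E=\int|p|^2dt$ is proportional to the heat deposited in the attenuators. Errors are measured by

$$\Delta(U,V)^2=1-\tfrac14|\operatorname{tr}U^\dagger V|^2 .$$

This is the state infidelity of the worst input state, and it equals $3/2$ times the average gate infidelity. The gate error $\mathcal I$ is $\Delta^2$ between the actual and intended propagators of a slot, averaged over any random choices of the controller. It includes the echoes of all earlier gates.

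Our basic waveform $p_n$ is a narrowband sequence of $2n+1$ contiguous $\pi$ pulses. It has total duration $w$ and absolute area $\Lambda=(2n+1)\pi$. It flips the qubit at full amplitude, while a copy with relative amplitude $|a|\le1$ acts almost as the identity:

$$\Delta(U[ap_n],\mathbb 1)=D_n(|a|)\le\min\left\{b_n|a|^{n+1},\ \sqrt2\,\sin^{n+1}\frac{\pi|a|}{2}\right\}.\tag{2}$$

The constants satisfy $b_1<2.14$, $b_2<3.07$ and $b_3<4.51$ (Sec. B). Smaller tilts are obtained by reducing the amplitude, and Theorems 1 and 2 also hold for those gates. An echo that arrives while the qubit is idle is therefore nearly harmless. If the length is known, the strongest echoes can all be placed in idle time.

**Theorem 1 (known length).** *Fire $p_n$ at the start of each slot into the cavity (1). Suppose that the intervals $[k\tau,k\tau+w]$, $0\le k<q$, do not overlap modulo $T$. Then every gate of every circuit satisfies*

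$$\Delta\le\beta:=\frac{b_nr^{n+1}}{1-r^{n+1}}+\frac{(2n+1)\pi\,r^q}{2(1-r)}.\tag{3}$$

*A sequence of $M$ gates, including its entire ring-down, satisfies $\Delta\le M\beta$.*

For $L=276$ mm and $v_p=0.7c$, the delay is $\tau\approx2.63$ ns. Table I lists three admissible schedules. The last two improve both thresholds of Ref. [2]. They do so under a stricter criterion, since Eq. (3) covers every input state, gate phase and reflection phase. Under this criterion, two ordinary single-axis $\pi$ pulses need 25 dB for 99.99% fidelity.

**Table I.** Return loss in dB sufficient for 99.9% / 99.99% fidelity through the 276-mm cavity. Our entries are rounded up. The single-axis entries are sharp up to rounding.

| Pulse | $T$ | $w$ | $q$ | Rabi frequency | One gate | Two gates |
|---|---|---|---|---|---|---|
| Ref. [2], simulated state fidelity | 5 ns | – | – | – | – | 9.7 / 14.7 |
| Single-axis $\pi$, worst case | any | any | – | – | 17.1 / 22.0 | 20.1 / 25.0 |
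| $p_1$ | 5 ns | 2.36 ns | 2 | 0.64 GHz | 11.8 / 14.3 | 13.3 / 15.8 |
| $p_2$ | $3\tau/2\approx3.95$ ns | $\tau/2$ | 3 | 1.9 GHz | 8.7 / 10.3 | **9.6 / 11.3** |
| $p_3$ | $5\tau/3\approx4.38$ ns | $\tau/3$ | 5 | 4.0 GHz | 6.1 / 7.2 | **6.7 / 7.9** |

These drives are strong compared with a 5-GHz carrier. Section F shows that the same entries can be attained in the laboratory-frame Hamiltonian of Ref. [2], without the rotating-wave approximation.

When the lengths are unknown, collisions between pulses and echoes cannot be scheduled away. Random timing makes them rare for every delay.

**Theorem 2 (unknown lengths).** *Let $y(t)=u(t)+\sum_{k\ge1}\varepsilon_ku(t-\tau_k)$, with $|\varepsilon_k|<1$ and $\sum_k|\varepsilon_k|<\infty$. Suppose that the delays $0,\tau_1,\tau_2,\dots$ are pairwise at least $w$ apart, where $w<T$. Start $p_n$ at an independent uniformly random time in the first $T-w$ of each slot. Then every gate of every circuit satisfies*

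$$\sqrt{\mathcal I}\le2\sum_{k\ge1}D_n(|\varepsilon_k|)+\Lambda\sqrt{\frac{w}{T-w}}\ \sum_{k\ge1}\sqrt{k+1}\,|\varepsilon_k|.\tag{4}$$

*In particular, fix $T$ and $r_0<1$. As $\delta\to0$, there are pulses with $w\to0$ and $ET=O(\delta^{-1}\log^4\delta^{-1})$ that give $\mathcal I\le\delta$ for all cavities with $r\le r_0$ and $\tau\ge w$.*

Equation (4) is nonperturbative and allows any number of reflectors. Its right-hand side does not depend on the cable lengths.

Real reflections depend on frequency, and their echoes need not be resolved in time. The next result covers any linear distortion, including an error in the direct gain. It allows the target $G$ to be replaced by $Z_cGZ_{-c}$, where $c$ is the same for all gates on the line. This common frame rotation is unobservable, because it commutes with $z$-basis preparation, $z$-basis readout and controlled-$Z$ gates.

**Theorem 3 (arbitrary lines).** *There are absolute constants $C_0,C_1,C_2$ with the following property. For each tilt $\theta$ and each $ET\ge C_0$, there is a random waveform of energy at most $E$, drawn independently in each slot, that implements a fixed gate of tilt $\theta$. For every line*

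$$y(t)=u(t)+\int_{[0,\infty)}u(t-\tau)\,\mu(d\tau),$$

*where the complex measure $\mu$ has total variation $\eta$, every gate of every circuit satisfies*

$$\sqrt{\mathcal I}\le \frac{C_1\eta}{\sqrt{ET}}+C_2\eta^2\tag{5}$$

*up to a common frame rotation.*

We next ask whether other pulses could do better. The following bounds place no restriction on bandwidth or peak amplitude. They remain valid when a common frame rotation is allowed.

**Theorem 4 (limits).** *Consider the cavity (1) with $r\le1/\sqrt2$, and put $\kappa=\sin(\theta/2)$.*

*(a) Suppose that one waveform is fired at a fixed position in each slot. For $\tau=T$, some two-gate circuit has a gate with*

$$\mathcal I\ge r^2\kappa^2 .$$

*(b) Suppose that one waveform of energy $E$ is fired at positions with any joint distribution that does not depend on the circuit or the line. For some $\tau\in[3T,5T]$, some five-gate circuit has a gate with*

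$$\mathcal I\ge \frac{r^2\kappa^4}{160\,ET}.$$

*(c) Suppose that the waveforms are drawn independently from any fixed distribution with $U[p]=G$ and mean energy $E$. Then*

$$\liminf_{r\to0}\ r^{-2}\sup\mathcal I\ \ge\ \frac{29\,\kappa^4}{120\,ET},$$

*where the supremum is over $\tau\in[T,2T]$ and the gates of three-gate circuits.*

Part (a) shows that a regular clock does impose a threshold when the length is unknown. No fixed pulse shape can guarantee a 99.99% $\pi$ gate below 20 dB. Part (b) shows that the energy in Theorem 2 is optimal for a fixed waveform, up to logarithms. Part (c) and Theorem 3 together determine the best worst-case error over independently randomized waveforms. For fixed tilt, $ET\ge C_0$ and $r\to0$,

$$\mathcal I_{\rm opt}=\Theta\!\left(\frac{r^2}{ET}\right)=\Theta\!\left(\frac{10^{-RL/5}}{ET}\right).\tag{6}$$

The optimal asymptotic exchange rate is thus 5 dB of return loss per decade of pulse energy.

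Echoes can matter even for well-matched components. Suppose that the attenuator with 33 dB return loss measured in Ref. [2] faces a fully reflecting chip port through a lossless cable. Then $r\approx0.022$, and a single-axis $\pi$ pulse has worst-case infidelity $1.3\times10^{-3}$. With the three-segment schedule of Table I, Eq. (3) gives less than $1.3\times10^{-5}$.

The model omits leakage and decoherence, as does the simulation in Ref. [2]. The nanosecond pulses of Table I are too strong for an ordinary transmon. The bounds depend only on ratios of times, however, so the $p_1$ row also describes 50-ns slots, a 2.76-m cable and a 64-MHz Rabi frequency. The upper and lower constants in Eq. (6) are far apart, and we have not optimized them. Our bounds therefore guarantee an advantage from random timing only at small duty cycle $w/T$.

In conclusion, the return loss that a gate requires depends on the pulse energy and on the timing. For the cavity of Ref. [2], the two-gate specification for 99.99% fidelity can be lowered from 14.7 dB to 7.9 dB with a worst-case guarantee. For unknown lengths, every fixed pulse on a regular clock has a threshold. Random timing removes it, at an energy cost whose scaling is nearly optimal.

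## Supplementary material

The supplementary material below contains the error estimates, the pulse construction and the proofs of Theorems 1–4.

## Data availability

No measurements or simulations were performed. Our entries in Table I follow by substitution in Eqs. (3) and (S8).

---

# Supplementary Material for "Return-loss limits for qubit drive lines with uncalibrated reflections"

## I. Theoretical Methods

### A. Error estimates

If $U^\dagger V$ rotates the Bloch sphere by $d\in[0,\pi]$, then $\Delta(U,V)=\sin(d/2)$. The angle $d$ is a bi-invariant metric on rotations, and $\sin(d/2)$ is increasing and subadditive. Hence $\Delta$ is also a bi-invariant metric. We will use the covariance relation $U[e^{i\varphi}y]=Z_\varphi U[y]Z_{-\varphi}$ throughout.

We work in the toggling frame, as in filter-function theory [18]. Let $R(t)$ be the Bloch rotation generated by $y$ from the start of an interval $J$. Define

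$$\mathbf z=R^{\mathsf T}\hat z,\qquad \mathbf m=R^{\mathsf T}(\hat x-i\hat y).$$

For a fixed vector $\mathbf a$, the Bloch equation gives $\frac{d}{dt}R^{\mathsf T}\mathbf a=R^{\mathsf T}(\mathbf a\times\boldsymbol\Omega)$, with $\boldsymbol\Omega=(\operatorname{Re}y,\operatorname{Im}y,0)$. Therefore

$$\dot{\mathbf z}=-\operatorname{Im}(y\mathbf m),\qquad \dot{\mathbf m}=i\bar y\,\mathbf z,\qquad |\operatorname{Re}(a\mathbf m)|=|a|\quad(a\in\mathbb C).\tag{S1}$$

For $U_\lambda=U[y+\lambda f]$, Duhamel's formula reads

$$U_\lambda^\dagger\partial_\lambda U_\lambda=-\tfrac i2\,\mathbf e\cdot\boldsymbol\sigma,\qquad \mathbf e=\operatorname{Re}\int_Jf\,\mathbf m\,dt,\tag{S2}$$

where $\mathbf m$ belongs to the drive $y+\lambda f$. Integrating over $\lambda$ gives the nonperturbative bound

$$2\Delta(U[y+f],U[y])\le d\le\max_{0\le\lambda\le1}|\mathbf e|\le\int_J|f|\,dt.\tag{S3}$$

We also need to control a small time shift. Let $p$ be supported in $J$ with energy $E_p$, and put $v(t)=\int_{t-s}^tp$. Then $\dot v=p(t)-p(t-s)$, and $v$ vanishes at one end of $J$. Moreover, $|v|\le\sqrt{|s|E_p}$ and $\|v\|_2\le|s|\sqrt{E_p}$. Integration by parts with Eq. (S1) gives, for the vector $\mathbf m$ of any drive $y$,

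$$\left|\operatorname{Re}\left(a\int_J[p(t)-p(t-s)]\,\mathbf m\,dt\right)\right|\le|a|\left(\sqrt{|s|E_p}+|s|\sqrt{E_p}\,\|y\|_2\right).\tag{S4}$$

Finally, represent $U,U',V\in SU(2)$ by unit quaternions $a,a',v$, so that $\Delta(U,V)^2=1-\langle a,v\rangle^2$. The largest eigenvalue of $aa^{\mathsf T}+a'a'^{\mathsf T}$ is $1+|\langle a,a'\rangle|$. Hence

$$\Delta(U,V)^2+\Delta(U',V)^2\ge1-\tfrac12|\operatorname{tr}U^\dagger U'|.\tag{S5}$$

The quaternion of a gate $G$ with tilt $\theta$ has an equatorial part of length $\kappa$. The quaternions of $Z_\alpha GZ_{-\alpha}$ and $Z_{-\alpha}GZ_\alpha$ thus have inner product $1-2\kappa^2\sin^2\alpha$. If $\sin^2\alpha\le1/2$, Eq. (S5) and bi-invariance give, for every $W$,

$$\frac12\sum_\pm\Delta(Z_{\pm\alpha}WZ_{\mp\alpha},G)^2\ge\kappa^2\sin^2\alpha.\tag{S6}$$

### B. Pulse construction

We use the following quantum signal processing theorem [12,13]. Let $A$ be a real odd polynomial of degree $N$ with $|A|\le1$ on $[-1,1]$. Then there are phases $\chi_0,\dots,\chi_N$ such that

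$$\frac12\operatorname{tr}\left[e^{i\chi_0\sigma_z}\prod_{j=1}^N e^{i\arccos(x)\sigma_x}e^{i\chi_j\sigma_z}\right]=A(x)\qquad(-1\le x\le1).$$

Apply it with $N=2n+1$ to the maximally flat polynomial

$$A_n(x)=\frac1{B_n}\int_0^x(1-t^2)^ndt,\qquad B_n=\int_0^1(1-t^2)^ndt.$$

Since $A_n(1)=1$, the $z$ rotations multiply to the identity. Moving them to one side leaves $N$ rotations by $2\arccos x$ about fixed equatorial axes. These axes define the segment phases of $p_n$. For $0\le a\le1$,

$$D_n(a)^2=1-A_n(x)^2\le2[1-A_n(x)],\qquad x=\cos(\pi a/2).\tag{S7}$$

In particular, $D_n$ is increasing. Covariance extends the formula to complex amplitudes. The first two pulses are known explicitly: $p_1$ has phases $(0,2\pi/3,4\pi/3)$, and $p_2$ is the NB1 sequence $(0,\chi,-\chi,-\chi,\chi)$ with $\cos\chi=-1/4$ [10,11]. Note that $\int p_1\,dt=0$.

To prove Eq. (2), first use $1-t^2\le2(1-t)$ and $2(1-x)\le(\pi a/2)^2$ in Eq. (S7). This gives $D_n(a)\le b_na^{n+1}$ with

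$$b_n=\frac{(\pi/2)^{n+1}}{\sqrt{(n+1)B_n}},\qquad B_1=\frac23,\quad B_2=\frac8{15},\quad B_3=\frac{16}{35}.$$

Next put $S=1-x^2$ and substitute $1-t^2=Sv$. Then

$$1-A_n(x)=\frac{S^{n+1}}{2B_n}\int_0^1\frac{v^n\,dv}{\sqrt{1-Sv}}\le S^{n+1},$$

because the integral increases with $S$ and equals $2B_n$ at $S=1$. This proves the second bound in Eq. (2).

An odd number of equatorial $\pi$ rotations is again an equatorial $\pi$ rotation. The tilt of $U[\lambda p_n]$ therefore runs continuously from $0$ to $\pi$ as $\lambda$ runs from $0$ to $1$, so every tilt is available. The accompanying $z$ rotations are known and can be absorbed into virtual $Z$ gates. Scaling by $\lambda\le1$ increases neither the area nor the echo error $D_n$.

### C. Time-domain analysis

Call the copy of a pulse with amplitude $\varepsilon_k$ its echo of order $k$. The direct pulse has order zero. Within a time interval, suppose that some echoes are designated *clean*. These must lie wholly inside the interval and overlap neither a direct pulse nor one another.

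Remove all other echoes using Eq. (S3). The remaining propagator is an ordered product of intended gates and clean-echo propagators. Bi-invariance and Eq. (2) then give the *counting bound*

$$\Delta\le\sum_{\rm clean}D_n(|\varepsilon_k|)+\tfrac12\left(\text{sum of the absolute areas of the other echoes in the interval}\right).$$

**Proof of Theorem 1.** By hypothesis, the echoes of orders $1,\dots,q-1$ are clean, and a slot contains at most one of each. They contribute at most $\sum_{k\ge1}b_nr^{k(n+1)}$.

The modulus of the input is bounded by a $T$-periodic function with integral $\Lambda$ per period. Each order $k\ge q$ therefore deposits area at most $\Lambda r^k$ in a slot. Summing the two geometric series proves Eq. (3).

For an $M$-gate sequence, apply the counting bound to the whole time axis. There are exactly $M$ echoes of each order, so $\Delta\le M\beta$. ∎

We now check the schedules of Table I.

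- For $p_1$, we have $w<\tau$ and $\tau+w<5$ ns.
- For $p_2$, the slot consists of three cells of length $w$. Orders $0,1,2$ occupy cells $0,2,1$.
- For $p_3$, the slot consists of five cells. Orders $0,\dots,4$ occupy cells $0,3,1,4,2$.

For example, Eq. (3) with $p_3$ gives $\beta<0.0157$ at 6.7 dB and $\beta<0.0047$ at 7.9 dB. Thus $(2\beta)^2<10^{-3}$ and $(2\beta)^2<10^{-4}$, respectively.

For $M$ single-axis $\pi$ pulses with nonnegative envelopes, Eq. (S3) bounds the error angle by $M\pi r/(1-r)$. Equality holds when the gate phases are equal and $\varepsilon>0$, since all rotations then commute. As long as this angle is at most $\pi$, the exact worst case is

$$\Delta=\sin\frac{M\pi r}{2(1-r)}.\tag{S8}$$

**Proof of Theorem 2.** Fix a slot. Call an echo of order $k$ *bad* if it straddles an edge of the slot, or if it overlaps a pulse of order $l<k$ that lies wholly inside the slot. All other echoes that meet the slot are clean. Let $N_k$ be the number of bad echoes of order $k$.

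The start times of different gates are uniform on disjoint intervals of length $T-w$. For any fixed order, the expected number of starts in a set of measure $\ell$ is therefore at most $\ell/(T-w)$. In particular, the two edges contribute at most $2w/(T-w)$ to $\mathbb EN_k$.

Now fix $l<k$. By the same density bound, the expected number of order-$l$ pulses wholly inside the slot is at most one. Such a pulse cannot overlap the order-$k$ echo of its own gate, since $|\tau_k-\tau_l|\ge w$. Its position is independent of those of all other gates. Conditional on that position, it overlaps at most $2w/(T-w)$ echoes of order $k$ on average. Summing over $l=0,\dots,k-1$ and adding the edges gives

$$\mathbb EN_k\le\frac{2(k+1)w}{T-w}.$$

At most two echoes of each order meet the slot. Hence $\mathbb EN_k^2\le2\,\mathbb EN_k$, and the counting bound gives

$$\Delta\le\sum_{k\ge1}\left[2D_n(|\varepsilon_k|)+\tfrac12N_k\Lambda|\varepsilon_k|\right].$$

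Minkowski's inequality now proves Eq. (4).

For a cavity with $r\le r_0$, Eq. (2) bounds the first term of Eq. (4) by

$$\sqrt2\,\pi\,\frac{r_0}{1-r_0}\,\sin^n\frac{\pi r_0}{2}.$$

This is at most $\sqrt\delta/2$ for some $n=O(\log\delta^{-1})$. The series $\sum_k\sqrt{k+1}\,r_0^k$ converges. The second term is therefore at most $\sqrt\delta/2$ when $w/T$ is a sufficiently small multiple of $\delta/\Lambda^2$. The energy then satisfies $ET\le\Lambda^2T/w=O(\delta^{-1}\log^4\delta^{-1})$, with a constant that depends only on $r_0$. ∎

### D. Arbitrary impulse responses

Random timing does not help when an echo overlaps the pulse that produced it. Such an echo distorts every pulse in the same way, so we cancel it with a composite sequence, in the spirit of Ref. [14].

**Proof of Theorem 3.** Let $\tilde p=\lambda p_1$ have tilt $\pi/2$. It has duration $w$, zero integral and absolute area at most $3\pi$.

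*Choice of phases.* Apply phase-shifted copies of $\tilde p$ in succession, and let $\mathbf z_j$ be the value of $\mathbf z$ after $j$ copies. As the phase of copy $j$ varies, $\mathbf z_j$ sweeps the unit circle orthogonal to $\mathbf z_{j-1}$. Every chain of successively orthogonal unit vectors starting at $\hat z$ can therefore be realized.

For a right-handed orthonormal triple $\mathbf i,\mathbf j,\mathbf k$, take the chain

$$(\mathbf z_0,\dots,\mathbf z_6)=(\mathbf i,\ \mathbf j,\ \mathbf k,\ -\mathbf i,\ -\mathbf k,\ -\mathbf i,\ \mathbf j).$$

Its successive cross products are $\mathbf k,\mathbf i,-\mathbf j,-\mathbf j,\mathbf j,-\mathbf k$. With $\mathbf d=\mathbf z_6-\mathbf z_0$, direct addition gives

$$\sum_{j=1}^6\mathbf z_{j-1}=\mathbf d,\qquad\sum_{j=1}^6\mathbf z_j=2\mathbf d,\qquad\sum_{j=1}^6\mathbf z_{j-1}\times\mathbf z_j=-\mathbf d.\tag{S9}$$

Append a rotated copy of this chain that starts at $\mathbf z_6$. Its endpoint $\mathbf z_{12}$ can be any unit vector orthogonal to $\mathbf z_6$. Choose it at angle $\theta$ from $\mathbf z_0$. The twelve pulses then implement a gate $G$ of tilt $\theta$.

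*Choice of times.* Divide each slot into twelve equal parts and take $w\le T/24$. Place one pulse uniformly at random inside each part, independently. The total density of start times is at most $24/T$.

*First-order error.* Write $\mu(d\tau)=e^{i\psi(\tau)}|\mu|(d\tau)$. By Eq. (S2), the first-order error vector of a slot $J$ is

$$\mathbf e=\int\mathbf e_\tau\,|\mu|(d\tau),\qquad \mathbf e_\tau=\operatorname{Re}\left(e^{i\psi(\tau)}\int_Ju(t-\tau)\,\mathbf m(t)\,dt\right).$$

Fix $\tau$. First compute the contribution of the echo of pulse $j$ as if no later pulse or slot edge intervened. Call this its *isolated value*. By covariance it equals

$$a_1\mathbf z_{j-1}+a_2\mathbf z_j+a_3\,\mathbf z_{j-1}\times\mathbf z_j .$$

The coefficients depend on $\tau$ and $\psi(\tau)$, but not on $j$, the circuit or the random times. They satisfy $a_1^2+a_2^2+a_3^2\le(3\pi)^2$. They vanish for $\tau\ge w$, because $\mathbf m$ is constant after the pulse and $\int\tilde p=0$. By Eq. (S9), the twelve isolated values sum to

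$$c_\tau(\mathbf z_{12}-\mathbf z_0),\qquad c_\tau=a_1+2a_2-a_3 .$$

Assign isolated value zero to echoes of pulses from earlier slots.

Call an echo *exceptional* if it straddles an edge of $J$, or if it overlaps a direct pulse in $J$ other than its parent. Every other echo contributes exactly its isolated value. Indeed, if it overlaps its parent in $J$, then $\mathbf m$ on its support is that of the isolated parent. Otherwise it lies in idle time or outside $J$, and both values are zero.

Let $N$ count the exceptional echoes. The two edges account for start times in a set of measure $2w$. Each of the twelve direct pulses accounts for another $2w$. Independence gives $\mathbb EN\le26w\cdot24/T=624\,w/T$. Also $N\le13$, and each exceptional echo differs from its isolated value by at most $6\pi$.

Put $c=\int c_\tau\,|\mu|(d\tau)$. This number is the same for every gate, and $|c|\le3\sqrt6\,\pi\eta$. Minkowski's integral inequality gives

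$$\left(\mathbb E\,|\mathbf e-c(\mathbf z_{12}-\mathbf z_0)|^2\right)^{1/2}\le6\pi\eta\sqrt{13\cdot624\,w/T}.\tag{S10}$$

*Remainder.* The total echo area in $J$ is at most $39\pi\eta$. The Dyson expansion with its integral remainder gives

$$\left\|U-G\left(\mathbb 1-\tfrac i2\mathbf e\cdot\boldsymbol\sigma\right)\right\|\le\frac{(39\pi\eta)^2}{8}.$$

Similarly, $Z_cGZ_{-c}=G\,e^{-ic\,\mathbf z_{12}\cdot\boldsymbol\sigma/2}e^{ic\,\mathbf z_0\cdot\boldsymbol\sigma/2}$ implies

$$\left\|Z_cGZ_{-c}-G\left(\mathbb 1-\tfrac{ic}2(\mathbf z_{12}-\mathbf z_0)\cdot\boldsymbol\sigma\right)\right\|\le\frac{c^2}2.$$

Choose $w=108\pi^2/E$. The twelve pulses then have total energy at most $E$, and $w\le T/24$ holds for $ET\ge C_0=2592\pi^2$. Since $\Delta(U,V)\le\|U-V\|$, Eq. (S10) and the two remainder bounds prove Eq. (5). ∎

### E. Lower bounds

In each part we examine the last gate of the circuit and set its phase to zero. The arguments use only that its target has tilt $\theta$ and does not depend on the earlier phases. They therefore allow any line-dependent frame rotation.

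**Proof of Theorem 4(a).** For $\tau=T$, the second slot receives $(1+\varepsilon e^{i\varphi_0})p$. Two choices of $\varphi_0$ make the prefactor equal to $\sqrt{1-r^2}\,e^{\pm i\alpha}$, with $\sin\alpha=r$. The resulting propagators are $Z_{\pm\alpha}WZ_{\mp\alpha}$, with $W=U[\sqrt{1-r^2}\,p]$. By Eq. (S6), one of them has $\Delta^2\ge r^2\kappa^2$. ∎

**Proof of Theorem 4(b).** Number the gates $0,\dots,4$ and condition on their start times $t_j$. Put $\tau_*=t_4-t_0\in[3T,5T]$ and $s=\tau-\tau_*$. For $\tau\in[3T,5T]$, only the first echoes of gates 0 and 1 can reach the last slot. The drive there is

$$P(t)+\varepsilon e^{i\varphi_0}P(t-s)+e^{i\varphi_1}\xi(t),$$

where $P$ is the direct pulse and $\|\xi\|_2\le r\sqrt E$. Take $\varphi_0$ and $\varphi_1$ independent and uniform.

First replace $P(t-s)$ by $P(t)$, leaving $\xi$ unchanged. Write $g=1+\varepsilon e^{i\varphi_0}=|g|e^{i\alpha}$, so that $|\sin\alpha|\le r$. The propagator becomes

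$$Z_\alpha\,U\!\left[|g|P+e^{i(\varphi_1-\alpha)}\xi\right]Z_{-\alpha}.$$

Conditional on $|g|$, $|\alpha|$ and $\varphi_1-\alpha$ modulo $2\pi$, both signs of $\alpha$ are equally likely. Expanding $1/\bar g$ in a geometric series gives $\mathbb Ee^{2i\alpha}=\mathbb E(g/\bar g)=1-r^2$, and hence $\mathbb E\sin^2\alpha=r^2/2$. By Eq. (S6), the root-mean-square error of the modified drive is at least $r\kappa/\sqrt2$.

Now restore the shift. All interpolating drives have $L^2$ norm at most $(1+2r)\sqrt E\le3\sqrt E$. By Eqs. (S3) and (S4), $\Delta$ changes by at most

$$\tfrac r2\left(\sqrt{|s|E}+3|s|E\right).$$

For $|s|\le\kappa^2/(16E)$, this is at most $r\kappa/4$. The mean squared error is then at least $r^2\kappa^2(2^{-1/2}-1/4)^2>r^2\kappa^2/5$.

Equation (S1) gives $\theta\le\int|p|\le\sqrt{ET}$, so $\kappa^2/(16E)<T$. The delays just considered therefore fill at least a fraction $\kappa^2/(32ET)$ of $[3T,5T]$. Averaged over delays, phases and start times, the error is at least $r^2\kappa^4/(160ET)$. Some delay and some circuit have an error at least this large. ∎

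**Proof of Theorem 4(c).** For waveforms $p,p'$ supported in $[0,T]$, define

$$\mathbf C_{p,p'}(s)=\int_0^T\mathbf m_p(t)\,p'(t-s)\,dt,$$

where $\mathbf m_p$ belongs to the drive $p$ and is extended by zero outside $[0,T]$. This function vanishes for $|s|\ge T$.

For $\tau\in[T,2T]$, the first-order error vector of the third gate is

$$\mathbf e=\operatorname{Re}\left[\varepsilon e^{i\varphi_1}\mathbf C_{p_{(2)},p_{(1)}}(\tau-T)+\varepsilon e^{i\varphi_0}\mathbf C_{p_{(2)},p_{(0)}}(\tau-2T)\right],$$

where $p_{(j)}$ is the waveform drawn in slot $j$. Adding $\pi$ to both earlier phases reverses $\mathbf e$. By Eq. (S5), the mean of $\Delta^2$ over these two circuits is at least $|\mathbf e|^2/4+o(r^2)$, whatever their common target.

Average over independent uniform phases, over the waveforms and over $\tau\in[T,2T]$. The phase average of $|\operatorname{Re}(e^{i\varphi}\mathbf C)|^2$ is $|\mathbf C|^2/2$, and the cross term vanishes. Fatou's lemma gives

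$$\liminf_{r\to0}r^{-2}\sup\mathcal I\ge\frac1{8T}\int\mathbb E\,|\mathbf C_{p,p'}(s)|^2ds,\tag{S11}$$

where $p$ and $p'$ are independent draws.

The Fourier transform of $\mathbf C_{p,p'}$ is $\widehat{\mathbf m}_p(\omega)\,\widehat{p'}(-\omega)$. Independence and the Cauchy–Schwarz inequality give

$$\mathbb E\,|\widehat{\mathbf C}_{p,p'}(\omega)|^2=\mathbb E|\widehat{\mathbf m}_p(\omega)|^2\ \mathbb E|\widehat p(-\omega)|^2\ge\left|\mathbb E\,\widehat{\mathbf C}_{p,p}(\omega)\right|^2 .$$

By Plancherel's theorem, the integral in Eq. (S11) is at least $\int|\mathbb E\,\mathbf C_{p,p}(s)|^2ds$.

At zero shift, Eq. (S1) gives the sum rule

$$\operatorname{Im}\mathbf C_{p,p}(0)=\mathbf z(0)-\mathbf z(T).$$

This vector is fixed by $G$ and has length $2\kappa$. Apply Eq. (S4) with $y=p$ and $a=-i$, and average using Jensen's inequality. The result is

$$|\mathbb E\,\mathbf C_{p,p}(s)|\ge2\kappa-\sqrt{|s|E}-|s|E .$$

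Substituting $|s|E=\kappa^2x$ and using $\kappa\le1$, we obtain

$$\int|\mathbb E\,\mathbf C_{p,p}(s)|^2ds\ge\frac{2\kappa^4}{E}\int_0^1(2-\sqrt x-x)^2dx=\frac{29\,\kappa^4}{15\,E}.$$

Inserting this into Eq. (S11) completes the proof. ∎

### F. Validity beyond the rotating-wave approximation

Up to a constant, the Hamiltonian of Ref. [2] has the form $H/\hbar=\frac12\omega_q\sigma_z+\frac12f(t)\sigma_x$ with a real signal $f$. In the interaction picture this is exactly our model, with $y=fe^{-i\omega_qt}$. A real round-trip reflection amplitude $\rho$ becomes $\varepsilon=\rho e^{-i\omega_q\tau}$.

Replace each segment of $p_n$, of phase $\varphi$, by a narrow real kick of area $\pm\pi$. Center the kick at a time where $e^{-i\omega_qt}=\pm e^{i\varphi}$, with matching signs. At 5 GHz such times recur every 0.1 ns. Every segment in Table I is longer than 0.12 ns, so each contains such a time in its interior.

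The new pulse lies within the support of $p_n$ and has the same absolute area. As the kicks narrow, its propagator at relative amplitude $a$ converges to $U[ap_n]$, uniformly for complex $|a|\le1$. An $M$-gate sequence has only finitely many clean echoes, so the counting bound gives $\Delta\le M\beta+o(1)$. The entries for $p_1$, $p_2$ and $p_3$ in Table I meet their fidelity targets with strict inequality. They therefore hold for the full Hamiltonian with sufficiently narrow kicks of finite width. This argument assumes frequency-independent reflections, as does the cavity model of Ref. [2].
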